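# Quasi-polynomial Monte Carlo complexity for nonconvex fully nonlinear parabolic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that fully nonlinear parabolic equations, including Isaacs equations, can be solved at a point by simulation at a cost that is quasi-polynomial in both the dimension and the inverse accuracy. The linearized diffusion matrices are required to be uniformly elliptic and to stay within a fixed Hilbert–Schmidt distance of the identity. This distance may be arbitrarily large, and neither convexity of the nonlinearity nor smoothness of the solution is assumed. Our first main result is an error bound for the time discretization whose exponent does not depend on the dimension. Our second is an algorithm that evaluates the discrete solution by repeatedly replacing the last third of the time horizon with truncated Hermite polynomials. Without the Hilbert–Schmidt bound, no quasi-polynomial algorithm exists.

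## 1. Introduction

Fahim, Touzi and Warin [1] analyzed a backward probabilistic scheme, originating in [2], for fully nonlinear parabolic equations. They split the equation into the generator of a diffusion and a nonlinear remainder, and proved convergence when the diffusion dominates the remainder. The purpose of simulation is to reach high dimensions, but their analysis does not remove the curse of dimensionality: with time step $h$, their regression needs at least $h^{-d/2}$ samples. Nested simulation [3] avoids this factor, at a cost exponential in the number of time steps.

We give an implementation with neither defect. Consider
$$\partial_tv+\tfrac12\Delta v+F(t,x,Dv,D^2v)=0,\qquad v(1,\cdot)=g,$$
with Lipschitz data. We treat nonlinearities satisfying a strict form of the domination condition of [1]. We also treat games with $m$ pairs of actions whose diffusion matrices are uniformly elliptic and lie within Hilbert–Schmidt distance $\kappa$ of the identity. In both cases we prove that $v(0,x)$ can be computed with mean error $\varepsilon$ in at most
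$$(2dm)^{C\log^3(2d_*/\varepsilon)}$$
operations. Here $C$ is independent of $d$, and $m=1$ in the first case. We have $d_*=1$ if $F$ does not depend on $x$, and $d_*=d$ otherwise. We know of no earlier bound of this kind for nonconvex nonlinearities of arbitrary size.

The method has three steps.

(i) The difference of two discrete solutions loses its high frequencies at a rate independent of $d$ and $h$.

(ii) Hence a solution started from wrong terminal data can be steered onto the right solution by logarithmically many smooth corrections. Each correction is close to a polynomial of polylogarithmic degree, which can be learned by simulation.

(iii) A problem with $\ell$ time steps is thereby reduced to quasi-polynomially many problems with at most $3\ell/4$ steps, and we recurse.

The closest earlier results are the following.

- Multilevel Picard methods have polynomial cost for semilinear equations [4, 5]. They can fail already for Bellman equations with controlled drift [6]. For nonlinearities in the Hessian, the monotone scheme of [7] and the neural network method of [8] have been tested in high dimension, without a complexity bound of the above type.
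- Algebraic rates for uniformly elliptic nonconvex equations are due to Caffarelli and Souganidis [9], Turanova [10] and Krylov [11]. Their exponents depend on $d$, which rules them out for our purpose.

Several ideas are borrowed. Steering by low modes comes from determining modes and data assimilation [12, 13] and from the control strategy of Lebeau and Robbiano [14]. Learning a smoothed function from its low Hermite coefficients is the algorithm of [15, 16]. Step (i) rests on an auxiliary occupation estimate, which we prove in full because the classical constants depend on $d$. Its proof combines the transport approach to the Alexandrov estimate [17, 18], a Girsanov shift as in [19], and the covering argument of Krylov and Safonov [20]. Our error bound follows the plan of [11] and uses an argument of Lin [21].

Section 2 introduces the schemes. Section 3 proves (i) and the error bound. Section 4 describes the algorithm and bounds its cost. Section 5 shows that uniform ellipticity alone is not enough.

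**Notations.** For vectors, matrices and tensors, $|\cdot|$ is the Euclidean (Hilbert–Schmidt) norm. We write $A\cdot B=\mathrm{Tr}[A^{\rm T}B]$, $\mathbf I$ for the identity, $\|\cdot\|$ for the supremum norm, and $[y]_c=(-c)\vee y\wedge c$. The Gaussian law $N(0,t\mathbf I)$ and its density are both denoted $\gamma_t$. We set $P_t\phi=\gamma_t*\phi$ and $\mathcal L=\partial_t+\frac12\Delta$. We fix $\lambda\in(0,1]$ and $\kappa\ge2$. Unless stated otherwise, positive constants $C,c$ depend only on $\lambda$ and $\kappa$.

## 2. Discretization

We consider the Cauchy problem
$$-\mathcal Lv-F(\cdot,Dv,D^2v)=0\ \text{ on }[0,1)\times\mathbb R^d,\qquad v(1,\cdot)=g.\tag{2.1}$$
Other horizons and constant reference diffusions reduce to this one by a linear change of variables. Put $H(t,x,p,M)=\frac12\mathrm{Tr}M+F(t,x,p,M)$ and
$$\mathcal A=\{a=a^{\rm T}:\ a\ge\lambda\mathbf I,\ |a-\mathbf I|\le\kappa\},\qquad \mathcal M(p,M)=\kappa|p|+\tfrac12\max_{a\in\mathcal A}a\cdot M.$$
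All data are Borel, and one of the following two assumptions is always in force.

**Assumption D.** *$|F(t,x,0,0)|\le\kappa$, the map $F(t,x,\cdot)$ is Lipschitz, and almost everywhere*
$$F_M\ge0,\qquad \mathrm{Tr}F_M\le1-\lambda,\qquad F_pF_p^{\rm T}\le\kappa F_M.$$
*In this case we set $m=1$.*

**Assumption G.** *There are $m$ pairs $\iota=(\iota_1,\iota_2)$ such that*
$$H=\max_{\iota_1}\min_{\iota_2}\big\{\tfrac12a^\iota(t,x)\cdot M+b^\iota(t,x)\cdot p+c^\iota(t,x)\big\},\qquad a^\iota\in\mathcal A,\quad |b^\iota|,|c^\iota|\le\kappa.$$

**Remark 2.1.** Assumption D corresponds to Assumption F(ii)–(iii) of [1] with a Brownian reference diffusion. We state the domination in the trace form used in the monotonicity proof of [1], and we require it to be strict.

With $z=(p,M)$, either assumption gives
$$|H(t,x,0)|\le\kappa,\qquad H(t,x,z)-H(t,x,z')\le\mathcal M(z-z').\tag{2.2}$$

Let $h\le\lambda/\kappa$ with $1/h$ an integer, and let $t_i=ih$. Define $v^h_{1/h}=g$ and $v^h_i=T_iv^h_{i+1}$ as follows. Under D, $T_i$ is the operator of [1]:
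$$T_i\phi=P_h\phi+hF(t_i,\cdot,DP_h\phi,D^2P_h\phi).$$
Here, for a Brownian motion $W$, the two derivatives are the expectations of $\phi(x+W_h)$ against the weights $W_h/h$ and $(W_hW_h^{\rm T}-h\mathbf I)/h^2$. Under G, with coefficients evaluated at $(t_i,x)$,
$$T_i\phi(x)=\max_{\iota_1}\min_{\iota_2}\big\{\mathbb E\,\phi(x+b^\iota h+\sqrt{a^\iota}\,W_h)+hc^\iota\big\}.$$

Both schemes are controlled by continuous processes. Let $\mathcal P_{t,x}$ be the set of laws of Itô processes $dX=b\,ds+\sqrt a\,dB$ started from $(t,x)$, with adapted coefficients $a\in\mathcal A$ and $|b|\le\kappa$. Let $\mathcal P^0_{t,x}$ be the subset with $b=0$. These classes are stable under conditioning at stopping times and under Brownian rescaling of a subinterval to $[0,1]$. Since $|\sqrt a-\mathbf I|\le|a-\mathbf I|$,
$$\mathbb E\,|X_s-x-(B_s-B_t)|\le2\kappa\sqrt{s-t}.\tag{2.3}$$

Let $\mathcal K$ be the set of laws of $X_h$ under those $\mathbb P\in\mathcal P_{0,0}$ for which $X$ is a standard Brownian motion on $[(1-\lambda)h,h]$. Put
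$$\mathcal E\phi(x)=\sup_{k\in\mathcal K}\int\phi(x+y)\,k(dy).$$
The operator $\mathcal E$ is monotone and sublinear, preserves constants, and dominates $P_h$.

**Lemma 2.2.** *If $\mathcal E$ is defined with $(\lambda/2,16\kappa/\lambda)$ in place of $(\lambda,\kappa)$, then for bounded $\phi,\psi$,*
$$T_i\phi-T_i\psi\le\mathcal E(\phi-\psi),\qquad |T_i0|\le\kappa h.\tag{2.4}$$

**Proof.** The second bound is immediate. Let $\tau=1-\lambda/2$. Under G, the law $N(bh,ah)$ is obtained by using drift $b/\tau$ and covariance $(a-\frac\lambda2\mathbf I)/\tau$ up to time $\tau h$, followed by Brownian motion.

Under D, the mean value theorem gives
$$T_i\phi(x)-T_i\psi(x)=\int(\phi-\psi)(x+y)k(y)\,dy,\qquad k=\gamma_h+h(\beta\cdot D^2\gamma_h-e\cdot D\gamma_h),$$
where $\beta\ge0$, $\mathrm{Tr}\beta\le1-\lambda$ and $ee^{\rm T}\le\kappa\beta$. For $0<t\le\tau h$ put
$$k_t=\gamma_t+\tfrac t\tau(\beta\cdot D^2\gamma_t-e\cdot D\gamma_t)=\varrho_t\gamma_t,\qquad \varrho_t(y)=1+\tfrac1\tau\big(y^{\rm T}\beta y/t+e\cdot y-\mathrm{Tr}\beta\big).$$
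Then $\varrho_t\ge\lambda/2-\kappa h/4\ge\lambda/4$. The densities $k_t$ start from $\delta_0$ and solve the Fokker–Planck equation with
$$a=\mathbf I+\frac{2\beta}{\tau\varrho_t},\qquad b=\frac e{\tau\varrho_t}.$$
For bounded coefficients, every weakly continuous probability solution of that equation is the flow of marginals of a solution of the martingale problem [22]. Continue this process as a Brownian motion after time $\tau h$. Its law at time $h$ is $k_{\tau h}*\gamma_{(1-\tau)h}=k$. ∎

From now on $\lambda,\kappa$ denote the constants of Lemma 2.2. This preserves (2.2) and Assumption R below.

The elements of $\mathcal K$ have densities, so $\mathcal K$ has a countable subset that is dense in total variation. A *chain* is a law in $\mathcal P_{t_i,x}$ obtained by concatenating the corresponding one-step laws according to Borel feedback rules. By dynamic programming, $\mathcal E^j\phi(x)$ is the supremum of $\mathbb E\phi(X_{t_{i+j}})$ over chains.

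## 3. Asymptotics of the discrete-time approximation

### 3.1. The main results

By (2.4), the difference of two solutions of the scheme satisfies
$$-\mathcal E(-e_{j+1})\le e_j\le\mathcal Ee_{j+1}.\tag{3.1}$$

**Theorem 3.1 (Loss of high frequencies).** *There is an integer $K=K(\lambda,\kappa)\ge2$ with the following property. If $\rho\ge1$ is an integer and bounded functions $e_j$ satisfy (3.1) for $i\le j<i+K\rho\le1/h$, then*
$$\|e_i-P_{\rho h}e_{i+\rho}\|\le\tfrac12\|e_{i+K\rho}\|.$$

Regularity of the data is needed only to compare $v^h$ with $v$.

**Assumption R.** *$\|g\|+\mathrm{Lip}(g)\le1$, and*
$$|F(t,x,p,M)-F(s,y,p,M)|\le\kappa\big(|t-s|^{1/2}+|x-y|\big)(1+|p|+|M|).$$

Under (2.2) and R, comparison holds for bounded viscosity sub- and supersolutions, and (2.1) has a unique bounded continuous viscosity solution $v$ [23].

**Theorem 3.2 (Rate of convergence).** *Under Assumption R, there is $\beta=\beta(\lambda,\kappa)>0$ such that*
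$$\|v^h_i-v(t_i,\cdot)\|\le Cd_*h^\beta\quad\text{for all }i.$$

### 3.2. Occupation measures

Both proofs use the following estimate.

**Proposition 3.3.** *There is $\theta=\theta(\lambda,\kappa)\in(0,1]$ such that, for $t<t'\le1$, $\mathbb P,\mathbb Q\in\mathcal P_{t,x}$ and Borel $f$ with values in $[0,1]$,*
$$\frac1{t'-t}\mathbb E^{\mathbb P}\!\int_t^{t'}f(s,X_s)ds\le C\Big(\frac1{t'-t}\mathbb E^{\mathbb Q}\!\int_t^{t'}f(s,X_s)ds\Big)^\theta.$$

The same inequality then holds without the factors $1/(t'-t)$. We also apply it to classes with a smaller $\lambda$ and a larger $\kappa$, decreasing $\theta$ accordingly.

For $\mathbb P\in\mathcal P^0_{0,0}$ let $\mu_{\mathbb P}(A)=\mathbb E^{\mathbb P}\int_0^1\mathbf 1_A(t,X_t)dt$. Let $\gamma$ be this measure for Brownian motion.

**Lemma 3.4.** *$\mu_{\mathbb P}(A)\le C/\log(1/\gamma(A))$ for every Borel set $A$.*

**Proof.** **1.** Let $f\in C_b^\infty$. By the Evans–Krylov theorem [24], the problem
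$$\partial_tV+\mathcal M(0,D^2V)+f=0,\qquad V(1,\cdot)=0,$$
has a bounded solution with bounded continuous $\partial_tV$, $DV$ and $D^2V$. We use only this qualitative fact. By Itô's formula, $\int f\,d\mu_{\mathbb P}\le V(0,0)$. Set
$$\frac1{\delta(t)}=\frac4\lambda+\log\frac1t,\qquad U(t,y)=\max_x\Big\{V(t,x)-\frac{|x-y|^2}{2\delta(t)}\Big\}.$$
The function $U$ is semiconvex in $y$. For almost every $(t,y)$ the maximizer is $x=y+\delta DU$, and $y=x-\delta DV(t,x)$. Thus $y\mapsto x$ is injective. Its Jacobian matrix $S=\mathbf I+\delta D^2U$ is positive and satisfies $\delta D^2V(t,x)=\mathbf I-S^{-1}$. For some $a\in\mathcal A$ depending on the point,
$$\partial_tU=\frac{|x-y|^2}{2t}-f(t,x)-\frac1{2\delta}\,a\cdot(\mathbf I-S^{-1}).$$
The singular part of $\Delta U$ is nonnegative. Hence, for some $\Sigma_t\ge0$,
$$\delta\int U\Delta\gamma_t\,dy=\frac1t\int y\cdot(x-y)\,d\gamma_t=\int\mathrm{Tr}[S-\mathbf I]\,d\gamma_t+\Sigma_t.$$

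**2.** For scalars $s>0$ and $a\ge\lambda$, considering $s\ge\lambda/2$ and $s<\lambda/2$ separately gives
$$\frac{(s-1)(s-a)}s\ge\frac\lambda2\,\frac{(s-1)^2}s-\frac{(a-1)^2}\lambda.$$
Apply this in an eigenbasis of $S$, and put $\omega=\mathrm{Tr}[S+S^{-1}-2\mathbf I]$. Since $\delta\le\lambda/4$, we obtain
$$\frac d{dt}\int U\,d\gamma_t\ge\int\Big(\frac{|x-y|^2}{2t}+\omega-f(t,x)\Big)d\gamma_t+\Sigma_t-\frac{\kappa^2}{2\lambda\delta}.$$

**3.** By the area formula and injectivity,
$$\int\exp\Big(f(t,x)-\frac{|x|^2-|y|^2}{2t}\Big)\det S\;\gamma_t(dy)\le\int e^{f(t,\cdot)}d\gamma_t.$$
Jensen's inequality and $\mathrm{Tr}[S-\mathbf I]-\log\det S\le\omega$ give
$$\int f(t,x)\,\gamma_t(dy)\le\log\int e^{f(t,\cdot)}d\gamma_t+\int\Big(\frac{|x-y|^2}{2t}+\omega\Big)d\gamma_t+\Sigma_t.$$
Insert this in Step 2 and integrate in time. Since $U\ge V$, $U(1,\cdot)=0$, and $1/\delta$ is integrable,
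$$\int f\,d\mu_{\mathbb P}\le V(0,0)\le C+\log\int e^fd\gamma.$$
The outer inequality extends to bounded Borel $f$ by approximation. Take $f=s\mathbf 1_A$ and let $s\uparrow\log(1/\gamma(A))$. ∎

For a Borel set $A$, an interval $J$ and $t\le\inf J$, write
$$Z_J=\frac1{|J|}\int_J\mathbf 1_A(s,X_s)ds,\qquad s_J=\inf J-|J|.$$
Let $m_J(t,x)$ be the mean of $Z_J$ for Brownian motion started from $(t,x)$. It is continuous for $t<\inf J$. By scaling, Lemma 3.4 gives, for $\mathbb P\in\mathcal P^0_{t,x}$,
$$\mathbb E^{\mathbb P}Z_J\le\frac{C(\sup J-t)}{|J|\log(1/m_J(t,x))}.\tag{3.2}$$

Call $\pi\in(0,1)$ *admissible* if there is $c_\pi>0$, independent of $d,A,J,x$, such that $m_J(s_J,x)\ge\pi$ implies $\mathbb E^{\mathbb P}Z_J\ge c_\pi$ for all $\mathbb P\in\mathcal P^0_{s_J,x}$. Applying (3.2) to the complement of $A$ shows that some $\pi<1$ is admissible.

For admissible $\pi$, let $G_J=\{m_J(s_J,\cdot)\ge\pi\}$. When $G_J\neq\emptyset$ and $s\le s_J$, let
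$$D_J(s,\cdot)=P_{s_J-s}\,\mathrm{dist}(\cdot,G_J).$$
This function is continuous, and $1$-Lipschitz in space.

**Lemma 3.5.** *(i) If $m_J(s,y)\ge\pi'>\pi$, then $D_J(s,y)^2\le(s_J-s)/(\pi'-\pi)$.*

*(ii) If $0\le s_J-s\le R|J|$ and $D_J(s,y)\le R|J|^{1/2}$, then $\mathbb E^{\mathbb P}Z_J\ge c(\lambda,\kappa,\pi,R)>0$ for all $\mathbb P\in\mathcal P^0_{s,y}$.*

**Proof.** (i) The variable $\mathrm{dist}(y+W_{s_J-s},G_J)$ vanishes with probability at least $\pi'-\pi$. Its variance is at most $s_J-s$ by the Gaussian Poincaré inequality. The claim follows.

(ii) First let $\mathbb P\in\mathcal P^0_{s_J,y}$ and $x\in G_J$. Girsanov's theorem adds the drift $(x-y)/|J|$ on $[s_J,\inf J]$, with a density whose second moment is at most $\exp(|x-y|^2/(\lambda|J|))$. Under the new measure, $X$ agrees on $J$ with a process of class $\mathcal P^0_{s_J,x}$. By Cauchy–Schwarz,
$$\mathbb E^{\mathbb P}Z_J\ge c_\pi^2\exp\big(-\mathrm{dist}(y,G_J)^2/(\lambda|J|)\big).$$
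In general, (2.3) and Markov's inequality show that $\mathrm{dist}(X_{s_J},G_J)\le(2R+4\kappa\sqrt R)|J|^{1/2}$ with probability at least $1/2$. Condition at time $s_J$. ∎

**Lemma 3.6.** *Let $\pi$ be admissible, $\pi<\pi'<1$, $\eta\in(0,1)$, and let $n\ge8/\eta$ be an integer. Let $\mathbb Q\in\mathcal P^0_{0,0}$. Suppose that for every open set $A$, interval $I$ and stopping time $\sigma\in[\sup I-4n|I|,\inf I]$,*
$$\mathbb E^{\mathbb Q}[Z_I\,|\,\mathcal F_\sigma]\le1-\eta\quad\text{on }\{m_I(\sigma,X_\sigma)\le\pi'\}.\tag{3.3}$$
*Then $\mu_{\mathbb P}(A)\ge c\,\mu_{\mathbb Q}(A)^{C}$ for all Borel $A$ and all $\mathbb P\in\mathcal P^0_{0,0}$. The constants here and in the proof also depend on $\pi,\pi',\eta,n$.*

**Proof.** By outer regularity we may take $A$ open. Suppose for now that $A\subset(t_0,1)\times\mathbb R^d$.

**1.** Cut each interval $[2^{-k},2^{1-k})$, $k\ge1$, into $2n$ equal intervals, called roots, and bisect these repeatedly. For $I$ in the resulting forest, put $\ell_I=\inf I-n|I|$. Let $\ell_I^-$ be the value of $\ell$ at the parent of $I$, or $0$ if $I$ is a root. Then
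$$\ell_I^-\le\ell_I,\qquad \sup I-\ell_I^-\le4n|I|,\qquad \ell_I\ge\tfrac14\sup I.$$
Call $A$ *sparse* if $m_I(0,0)\le\pi'$ for all roots. Assume this in Steps 1–3.

Let $\sigma_I$ be the first time in $[\ell_I^-,\ell_I]$ at which $m_J(t,X_t)\ge\pi'$ for a child $J$ of $I$, and $\sigma_I=\infty$ if there is none. *Select* $I$ if $\sigma_I$ is finite while $\sigma$ is infinite at all its ancestors. This event is $\mathcal F_{\sigma_I}$-measurable.

The selected intervals are disjoint. Since $A$ is open and $X$ is continuous, they cover $\{s:(s,X_s)\in A\}$. On selection we have $m_I(\sigma_I,X_{\sigma_I})\le\pi'$. If $\sigma_I>\ell_I^-$, this follows from continuity, because $m_I$ is the average over the two children. Otherwise it follows from sparseness, or from the fact that the parent did not stop. Thus (3.3) gives
$$\mu_{\mathbb Q}(A)\le(1-\eta)S,\qquad S:=\mathbb E^{\mathbb Q}\sum_{I\text{ selected}}|I|.$$

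**2.** Let $\tilde I=(\ell_I,\inf I-|I|)$. For $R\ge8n$ to be chosen, define the open set
$$A^+=\bigcup\big\{(s,y):\ s\in\tilde I,\ D_J(s,y)<R|J|^{1/2}\big\}.$$
The union runs over all $I$ and their children $J$ with $G_J\ne\emptyset$. Note that $A^+\subset(t_0/4,1)\times\mathbb R^d$.

If $I$ is selected through its child $J$, Lemma 3.5(i) and (2.3) give
$$\mathbb E^{\mathbb Q}[D_J(s,X_s)\,|\,\mathcal F_{\sigma_I}]\le C|J|^{1/2}\qquad(s\in\tilde I).$$
Choose $R$ so large that $(s,X_s)\notin A^+$ has conditional probability at most $\eta/(4n)$, and so that $R^2\ge8n/(\pi'-\pi)$.

The interval $\tilde I$ is the initial fraction $\frac{n-1}{n+1}$ of $(\ell_I,\sup I)$. Shrinking a family of intervals in this way leaves at least the same fraction of the length of their union. Indeed, the original intervals whose shrunken versions form a component $(a,b)$ all lie in $(a,a+\frac{n+1}{n-1}(b-a))$. Consequently
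$$\mu_{\mathbb Q}(A^+)\ge\Big(\frac{n-1}{n+1}-\frac\eta4\Big)S\ge\Big(1+\frac\eta2\Big)\mu_{\mathbb Q}(A).$$

**3.** Take finitely many of the sets forming $A^+$, and close them. Let $\tau_1$ be the first hitting time of their union, and $J_1$ the interval attached to a set that is hit. Restart at time $\sup J_1$ to define $\tau_2,J_2$, and so on. The intervals $J_k$ are disjoint, and the time spent in the union is at most $4n\sum|J_k|$. Lemma 3.5(ii) gives $\mathbb E^{\mathbb P}[Z_{J_k}|\mathcal F_{\tau_k}]\ge c$. Summing and exhausting $A^+$ yields
$$\mu_{\mathbb P}(A)\ge c\,\mu_{\mathbb P}(A^+).$$

**4.** If $A$ is not sparse, some child $J$ of a root has $m_J(0,0)>\pi'$. Then $|J|\ge t_0/(8n)$, and Lemma 3.5 gives $\mu_{\mathbb P}(A)\ge ct_0$.

For a general open set $A$, put $t_0=\mu_{\mathbb Q}(A)/2$ and $A_0=A\cap\{t>t_0\}$, so that $\mu_{\mathbb Q}(A_0)\ge t_0$. Define $A_{k+1}=A_k^+$ as long as $A_k$ is sparse. By Step 2 this stops at some $k\le C\log(1/t_0)$. By Step 3,
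$$\mu_{\mathbb P}(A)\ge c^k\mu_{\mathbb P}(A_k)\ge c^{k+1}4^{-k}t_0,$$
which is the claim. ∎

**Proof of Proposition 3.3.** First let $\mathbb Q$ be Wiener measure. Take an admissible $\pi$, any $\pi'\in(\pi,1)$, and $\eta=1-\pi'$. Then (3.3) is trivial. Lemma 3.6 gives $\mu_{\mathbb P}\ge c\gamma^C$ on sets. By scaling, every $\pi\in(0,1)$ is therefore admissible.

Next let $\mathbb Q\in\mathcal P^0_{0,0}$ be arbitrary. Take $\eta=1/2$ and $n=16$. Choose $\pi'$ so small that (3.2) implies (3.3), and put $\pi=\pi'/2$. Lemma 3.6 now compares any two driftless laws.

We pass from sets to functions by integrating over level sets and using Jensen's inequality. Drifts are removed by Girsanov's theorem, with densities whose second moments are bounded in both directions. Cauchy–Schwarz then replaces the exponent by a quarter of itself. Scaling completes the proof. ∎

### 3.3. Proof of Theorem 3.1

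Put $\bar\jmath=i+K\rho$ and normalize $\|e_{\bar\jmath}\|=1$, so that all $\|e_j\|\le1$. Let $\varpi(x,y)=1+|x-y|/\sqrt h$. For $\alpha\in(0,1)$, define the finite quantity
$$\Gamma=\sup_{i\le j<\bar\jmath,\ x,y}\ (\bar\jmath-j)^{\alpha/2}\,\frac{e_j(x)-e_j(y)}{\varpi(x,y)^\alpha}.$$

**1.** Fix $j,x,y$, and write $\varpi=\varpi(x,y)$ and $\ell=\lceil\varpi^2\rceil$. If $4\ell>\bar\jmath-j$, the quotient is at most $6$.

Otherwise let $\mathcal T$ be the union of the intervals $[t_k-\lambda h,t_k]$ for $j+\ell<k\le j+2\ell$. On the $k$-th interval set $e(t,\cdot)=P_{t_k-t}e_k$. Chains are Brownian on $\mathcal T$. So (3.1) provides chains $\mathbb P$ from $x$ and $\mathbb P'$ from $y$ such that, up to an arbitrarily small error,
$$e_j(x)-e_j(y)\le\int e(t,\cdot)\,d(\nu_t-\nu_t')\qquad(t\in\mathcal T).$$
Here $\nu_t,\nu'_t$ are the laws of $X_t$ under $\mathbb P,\mathbb P'$.

**2.** Under $\mathbb P'$, the process $X_t+(x-y)(1-(t-t_j)/(\ell h))^+$ starts from $x$ and equals $X$ on $\mathcal T$. After rescaling $[t_j,t_{j+2\ell}]$ to $[0,1]$, its drift is at most $\kappa+2$. Proposition 3.3 shows that the normalized occupation measures $\nu,\nu'$ on $\mathcal T\times\mathbb R^d$ satisfy $\nu'(A)\ge c\,\nu(A)^{1/\theta}$. Hence $\nu(A)-\nu'(A)\le1-c$ for all $A$. In other words, the mass $q_t$ of $(\nu_t-\nu'_t)^+$ has average at most $1-c$ over $\mathcal T$.

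**3.** By (2.3), the $1$-Wasserstein distance between $\nu_t$ and $\nu_t'$ is at most $9\kappa\sqrt h\,\varpi$. By Kantorovich–Rubinstein duality, the positive and negative parts of $\nu_t-\nu_t'$ can be coupled at the same cost. Hölder's inequality gives
$$\int e(t,\cdot)\,d(\nu_t-\nu'_t)\le\Gamma\Big(\frac{\bar\jmath-j}2\Big)^{-\alpha/2}q_t^{1-\alpha}(10\kappa\varpi)^\alpha.$$
Averaging over $\mathcal T$, we find
$$\Gamma\le\max\{6,\ (1-c)^{1-\alpha}(15\kappa)^\alpha\,\Gamma\}.$$
For small $\alpha=\alpha(\lambda,\kappa)$ this forces $\Gamma\le6$.

**4.** Finally, (3.1) and (2.3) imply
$$\|e_i-P_{\rho h}e_{i+\rho}\|\le6\,\frac{(1+2\kappa\sqrt\rho)^\alpha}{((K-1)\rho)^{\alpha/2}}.$$
This is at most $1/2$ for large $K$, uniformly in $\rho$. ∎

We also need that chains rarely visit sets of small Gaussian measure.

**Lemma 3.7.** *If $0\le\eta\le1$ and $1\le j\le1/h$, then $\mathcal E^j\eta\le Ch^{-1}(P_{jh}\eta)^\theta$.*

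**Proof.** Apply Proposition 3.3 to a chain and to Brownian motion, with $f(t,\cdot)=P_{t_j-t}\eta$ on $[t_j-\lambda h,t_j]$ and $f=0$ elsewhere. ∎

### 3.4. Derivation of the rate of convergence

For $\Lambda\ge1$, introduce the cut-off operator
$$H_\Lambda=\max\{H,\ \mathcal M(p,M)+\tfrac\lambda4|M|-\Lambda\}.$$
Let $u$ be the bounded viscosity solution of $\partial_tu+H_\Lambda=0$ with $u(1,\cdot)=g$. The operator $H_\Lambda$ satisfies (2.2) with constants $(\lambda/2,\kappa+1)$. It does not depend on $(t,x)$ when $|M|\ge4(\Lambda+\kappa)/\lambda$. Hence it satisfies R with $|M|$ replaced by $|M|\wedge C\Lambda$.

We use two results of Krylov.

- Suppose a uniformly elliptic operator, Lipschitz in $(p,M)$, differs from a convex uniformly elliptic function of $M$ by at most a constant times $1+|p|$. Then its Cauchy–Dirichlet problem in smooth cylinders is solvable in $W^{1,2}_q$ for $q>d+2$, with interior estimates in terms of the supremum norm [25, Theorem 1.9 and Lemma 3.4]. By approximation and comparison, $u\in W^{1,2}_{q,\rm loc}$, uniformly in space away from $t=1$.
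- Stochastic equations with bounded measurable nondegenerate coefficients have weak solutions, along which Itô's formula holds for such functions [26, §§2.6, 2.10].

Their dimension-dependent constants do not enter our bounds.

**Lemma 3.8.** *We have $|Du|\le C$ and $v\le u\le v+C/\Lambda$. Moreover $\|u(t,\cdot)-P_su(t+s,\cdot)\|\le C\sqrt s$.*

**Proof.** Comparison gives $v\le u$ and $|u|,|v|\le C$. Let $\delta(t)=\delta_1e^{A(t-1)}$, where $\delta_1\le1$, and put
$$U(t,y)=\max_x\{u(t,x)-|x-y|^2/(2\delta(t))\}.$$
Suppose $\varphi$ touches $U$ from above at $(t,y)$, with maximizer $x$. Then $p=D\varphi=(x-y)/\delta$. With $N=D^2\varphi$, we also have $S=\mathbf I+\delta N\ge0$.

Let $Q$ have the eigenvectors of $S$, with eigenvalues $1/(s\vee\frac12)$ corresponding to the eigenvalues $s$ of $S$. The function
$$(t',x+\xi)\mapsto\varphi(t',y+Q\xi)+|x-y+(\mathbf I-Q)\xi|^2/(2\delta(t'))$$
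touches $u$ from above at $(t,x)$. Its gradient is $p$ and its Hessian is $M=QNQ+(\mathbf I-Q)^2/\delta$. The eigenvalues of $\delta M$ are $1-1/s$ for $s\ge1/2$, and $4s-3$ otherwise. In both cases one checks that
$$N-M\ge\tfrac\delta5M^2.\tag{3.4}$$

The subsolution inequality reads $\varphi_t+H_\Lambda(t,x,p,M)\ge\frac12A\delta|p|^2$. Use R and $|x-y|=\delta|p|$, and take $A=A(\lambda,\kappa)$ large. Then
$$\varphi_t+H_\Lambda(t,y,p,M)\ge\delta\big(|p|^2-\tfrac\lambda{20}|M|^2-C\big).\tag{3.5}$$
By (3.4) and ellipticity, $\varphi_t+H_\Lambda(t,y,p,N)\ge-C\delta_1$. Since $U(1,\cdot)\le g+\delta_1/2$, comparison gives $U\le u+C\delta_1$. Choosing $\delta_1=|x-y|$ proves the Lipschitz bound.

Next, $H_\Lambda-H\le(C(1+|p|+|M|)-\Lambda)^+$. If $\delta_1=C'/\Lambda$ with $C'$ large, this is at most $\delta(|p|^2+\frac\lambda{20}|M|^2)$. Then (3.4) and (3.5) give $\varphi_t+H(t,y,p,N)\ge-C\delta_1$. Hence $u\le U\le v+C/\Lambda$. For $\Lambda<C'$ this bound is trivial.

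Finally, by (2.2), $u$ solves a linear equation with measurable coefficients in our class and with source bounded by $\kappa$. Itô's formula, (2.3) and the Lipschitz bound give the last assertion. ∎

**Proof of Theorem 3.2.** Put $r=h^{1/5}$ and $\epsilon=\sqrt{rd_*}$. We may assume $\epsilon\le1/3$, since $v$ and $v^h$ are bounded. Let $t_*$ be the last grid time not exceeding $1-3r$.

**1.** Let $\varsigma/r$ have a fixed smooth density supported in $[1,2]$. Given $\varsigma$, let $\zeta\sim\gamma_\varsigma$. Write $\mathsf E$ for the expectation over $(\varsigma,\zeta)$. For $t\le t_*$ define
$$w(t,x)=u(t+\varsigma,x+\zeta)-u(t,x),\qquad \bar u=u+\mathsf Ew,\qquad \mathcal R=\partial_t\bar u+H(\cdot,D\bar u,D^2\bar u).$$
Lemma 3.8 and the Gaussian Poincaré inequality give $\mathsf E|w(t,x)|\le C\sqrt r$.

Bessel's inequality for Hermite polynomials gives $|D^kP_s\phi|\le\sqrt{k!}\,s^{-k/2}\|\phi\|$. Integration by parts in $\varsigma$ therefore yields
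$$|\mathcal L^jD^k\bar u|\le C_{j,k}\,r^{-j-k/2}.\tag{3.6}$$
Put $\omega=\sqrt\varsigma+|\zeta|$, omitting $|\zeta|$ if $F$ does not depend on $x$. Then $\mathsf E\omega\le C\epsilon$.

**2.** We claim that almost everywhere
$$\mathcal R\le C\Lambda(\epsilon+\mathsf E\chi),\qquad \chi:=(|Dw|+|D^2w|)\wedge1.\tag{3.7}$$
Let $z$ and $z'=(p',M')$ be the values of $(Du,D^2u)$ at $(t,x)$ and at $(t+\varsigma,x+\zeta)$. Freeze the first two arguments of $H_\Lambda$ at $(t,x)$; this costs $C\Lambda\epsilon$. By (2.2) and convexity of $\mathcal M$, for any deterministic $z_0$,
$$\mathcal R\le C\Lambda\epsilon+\mathsf E\Xi,\qquad \Xi=H(z_0)+\mathcal M(z'-z_0)-H_\Lambda(z').$$
The two branches of $H_\Lambda$ give
$$\Xi\le C|z'-z_0|,\qquad \Xi\le\Lambda+\kappa+C|z_0|-\tfrac\lambda4|M'|.$$
If $|D^2u(t,x)|\le1+4(\Lambda+\kappa)/\lambda$, choose $z_0=z$. Otherwise choose $z_0=0$, and note that $\Xi\le0$ unless $\chi=1$. In both cases $\Xi\le C\Lambda\chi$, proving (3.7).

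**3.** For measurable coefficients $a,b$ in the class of $H_\Lambda$,
$$|\partial_tw+\tfrac12a\cdot D^2w+b\cdot Dw|\le C\Lambda\omega.$$
Fix a starting point $(t_i,x)$ with $t_i<t_*$. Let $\mathbb Q$ be the law of a diffusion with coefficients
$$a+\tfrac\lambda4D^2w/|D^2w|,\qquad b+Dw/|Dw|,$$
where $0/0=0$. Itô's formula gives, for $s\le t_*$,
$$\mathbb E^{\mathbb Q}\int_{t_i}^s\chi\,dt\le C\big(\mathbb E^{\mathbb Q}|w(s,X_s)|+|w(t_i,x)|+\Lambda\omega\big).$$
Integrate over $s$. Apply Proposition 3.3 to $|w|$, passing from $\mathbb Q$ to Wiener measure $\mathbb W$. Apply it again to $(t_*-t)\chi$, passing from an arbitrary $\mathbb P\in\mathcal P_{t_i,x}$ to $\mathbb Q$. We obtain
$$\mathbb E^{\mathbb P}\!\int_{t_i}^{t_*}(t_*-t)\chi\,dt\le C\Big(\Big(\mathbb E^{\mathbb W}\!\int_{t_i}^{t_*}|w|\,dt\Big)^\theta+|w(t_i,x)|+\Lambda\omega\Big)^\theta.$$
The $\mathsf E$-mean of the right side is at most $C\Lambda\epsilon^{\theta^2}$. Split the time integral of $\chi$ at $t_*-\epsilon^{\theta^2/2}$ and use (3.7). This gives
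$$\mathbb E^{\mathbb P}\int_{t_i}^{t_*}\mathcal R(t,X_t)\,dt\le C\Lambda^2\epsilon^{\theta^2/2}.\tag{3.8}$$

**4.** Both schemes satisfy
$$|T_j\phi-P_h\phi-hF(t_j,\cdot,DP_h\phi,D^2P_h\phi)|\le Ch^{3/2}(\|D^2\phi\|+\|D^3\phi\|).$$
Under D the left side vanishes. Under G, apply Itô's formula to $P_{h-s}\phi(x+bs+\sqrt aW_s)$ and then use (2.3). With (3.6), it follows that
$$T_j\bar u(t_{j+1},\cdot)-\bar u(t_j,\cdot)\le h\mathcal R(t_j,\cdot)+Ch^{3/2}r^{-2}.$$

For $\psi\in\{\mathcal L\bar u,D\bar u,D^2\bar u\}$ and $t\in[t_j,t_{j+1}]$, (2.3) and Itô's formula for Brownian motion give
$$\mathbb E^{\mathbb P}|\psi(t,X_t)-\psi(t_j,X_{t_j})|\le C\sqrt h\,\|D\psi\|+h\|\mathcal L\psi\|.$$
Together with R and (3.6), this shows that
$$\mathbb E^{\mathbb P}|\mathcal R(t,X_t)-\mathcal R(t_j,X_{t_j})|\le Cr^{-2}\sqrt{hd_*}=C\epsilon.$$

At grid times $t\ge t_*$, both $v^h$ and $u$ are within $C\sqrt r$ of $P_{1-t}g$, by (2.3), (2.4) and Lemma 3.8. Iterate (2.4) backward from $t_*$ along chains, and use (3.8) and Lemma 3.8. We get
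$$v^h_i-v(t_i,\cdot)\le C\big(\epsilon+\Lambda^2\epsilon^{\theta^2/2}+\Lambda^{-1}\big).$$
Take $\Lambda=\epsilon^{-\theta^2/6}$. This proves the upper bound with $\beta=\theta^2/60$.

The lower bound follows by applying the same argument to $-v$, to $-F(t,x,-p,-M)$ and to $\phi\mapsto-T_i(-\phi)$. These satisfy every property used above. ∎

## 4. Probabilistic Numerical Scheme

An operation means a real arithmetic operation, comparison or square root, the drawing of a standard normal variable, or an evaluation of the data. The data are $g$ and $F$ under D. They are $g,\sqrt{a^\iota},b^\iota,c^\iota$ under G.

**Theorem 4.1 (Cost of the scheme).** *Let D or G hold and let $\|g\|\le1$. For every $x$ and $\varepsilon\in(0,1)$, the algorithm below returns $\hat v$ with $\mathbb E|\hat v-v^h_0(x)|\le\varepsilon$, using at most*
$$(2dm)^{C\log^3(2/(h\varepsilon))}$$
*operations. No continuity of the data in $(t,x)$ is required.*

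Choosing $h$ of order $(\varepsilon/d_*)^{1/\beta}$ in Theorem 3.2 gives our main result.

**Theorem 4.2 (Cost of the PDE).** *Let D or G hold, together with R. Then $v(0,x)$ can be computed with mean absolute error $\varepsilon$ in at most*
$$(2dm)^{C\log^3(2d_*/\varepsilon)}$$
*operations, where $C$ depends only on $\lambda$ and $\kappa$.*

### 4.1. The algorithm

A *problem* $\mathbf f$ consists of a terminal index $\bar s\le1/h$ and bounded functions $f_s$, $s\le\bar s$, which can be evaluated explicitly. Its solution is defined by
$$u_{\bar s}=f_{\bar s},\qquad u_s=T_su_{s+1}+f_s.$$
Its *size* is $\kappa+\sum_s\|f_s\|$. By (2.4), the size bounds every $\|u_s\|$. The original problem has $f_{1/h}=g$ and no other term.

Let $L=\log(2/(h\varepsilon))$, and take $K$ from Theorem 3.1. Set
$$D=\lceil\log_{4/3}(1/h)\rceil,\qquad n=\lceil C_1L\rceil,\qquad k=\lceil C_2n^2\rceil,\qquad N=(d+1)^{2k},$$
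and, for $0\le l\le D$,
$$B_l=4^{D-l}(\kappa+1),\qquad \delta_l=7^l2^{-n}B_0.$$
The constant $C_1$ is chosen so that $n\ge L\vee2$ and $\delta_D\le\varepsilon\wedge\frac1{4n}$. The constant $C_2$ is fixed in the proof. Let $(\mathrm{He}_\alpha)$ be the orthonormal Hermite polynomials of $\gamma_1$.

The procedure $\mathsf V_l(\mathbf f,i,x)$ estimates $u_i(x)$. It applies to problems of size at most $B_l$ whose length $\ell=\bar s-i$ is at most $3nK(4/3)^l$. Every call uses fresh randomness, and all outputs are truncated to $[-B_0,B_0]$.

**Step 0.** If $\ell\le3nK$, use nested simulation and stop. That is, replace each expectation in $T_s$ by an average of $N_0$ independent, recursively computed and truncated estimates. Here $N_0=\lceil(C_3nK2^n(d+m))^2\rceil$.

**Step 1.** Otherwise put
$$\rho=\Big\lfloor\frac\ell{3nK}\Big\rfloor,\qquad s_j=\bar s-\lfloor\ell/3\rfloor-jK\rho,\qquad \epsilon_j=2^{-j}B_l+4\delta_{l-1}\qquad(0\le j\le n).$$
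Let $\tilde{\mathbf f}$ be the problem with terminal index $s_0$, with $\tilde f_{s_0}=0$, and with $\tilde f_s=f_s$ for $s<s_0$.

**Step 2.** For $j=1,\dots,n$ in turn, put $\tau=(s_j-i)h$ and $\tau'=\tau+\rho h$. Draw independent $Z_1,\dots,Z_N\sim\gamma_1$ and compute
$$Y_\nu=\mathsf V_{l-1}(\mathbf f,s_j+\rho,x+\sqrt{\tau'}Z_\nu)-\mathsf V_{l-1}(\tilde{\mathbf f},s_j+\rho,x+\sqrt{\tau'}Z_\nu).$$
Form the polynomial $q_j$ given by
$$q_j(x+\sqrt\tau z)=\sum_{|\alpha|\le k}\Big(\frac\tau{\tau'}\Big)^{|\alpha|/2}\Big(\frac1N\sum_\nu Y_\nu\mathrm{He}_\alpha(Z_\nu)\Big)\mathrm{He}_\alpha(z),$$
and add $[q_j]_{\epsilon_{j-1}}$ to $\tilde f_{s_j}$.

**Step 3.** Return $\mathsf V_{l-1}(\tilde{\mathbf f},i,x)$.

The recursive calls are legitimate. Since $s_n\ge i+\ell/3$ and $\ell\ge12$, each has length at most $3\ell/4$. The size of $\tilde{\mathbf f}$ never exceeds
$$B_l+\sum_{j<n}\epsilon_j\le3B_l+4n\delta_{l-1}\le B_{l-1}.$$
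The final output is $\mathsf V_D$ applied to the original problem at $(0,x)$.

### 4.2. Proof of Theorem 4.1

The polynomials $q_j$ are accurate only outside a set of small Gaussian measure. We therefore need a localized form of Theorem 3.1.

**Lemma 4.3.** *Let $u,\tilde u$ solve the same recursion between the indices $s$ and $s+K\rho$, and put $e=u-\tilde u$. Suppose $|e_{s+K\rho}|\le\epsilon+\zeta$, for a constant $\epsilon\ge0$ and a bounded function $\zeta\ge0$. Then*
$$|e_s-P_{\rho h}e_{s+\rho}|\le\tfrac\epsilon2+2\mathcal E^{K\rho}\zeta,\qquad |P_{\rho h}e_{s+\rho}|\le\epsilon+\mathcal E^{K\rho}\zeta.$$

**Proof.** Let $u'$ solve the same recursion from the terminal value $\tilde u_{s+K\rho}+[e_{s+K\rho}]_\epsilon$. Theorem 3.1 applies to $u'-\tilde u$, which is bounded by $\epsilon$. By (2.4), $|u_{s+j}-u'_{s+j}|\le\mathcal E^{K\rho-j}\zeta$. Conclude using $P_h\le\mathcal E$. ∎

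We prove by induction on $l$ that, for every permitted input,
$$\mathbb E\,|\mathsf V_l(\mathbf f,i,x)-u_i(x)|\le\delta_l.\tag{4.1}$$
It is essential that this bound be uniform in $x$ and $\mathbf f$.

**1. Nested simulation.** Suppose the estimates of $u_{s+1}(y)$ have mean $\phi(y)$. Replacing expectations by averages changes $T_s\phi(x)$ by at most $CB_0(d+m)/\sqrt{N_0}$ in mean. By (2.4),
$$\|T_s\phi-T_su_{s+1}\|\le\|\phi-u_{s+1}\|.$$
The errors of the at most $3nK$ steps therefore add. For large $C_3$ their sum is at most $\delta_0$. This proves (4.1) whenever Step 0 applies, and in particular for $l=0$.

**2. Regression error.** Now let $\ell>3nK$. Let $\tilde u$ be the solution of the final problem $\tilde{\mathbf f}$, and put $e=u-\tilde u$. The function $e_{s_j+\rho}$ depends only on $q_1,\dots,q_{j-1}$.

Condition on these polynomials, and let $\phi_j(y)$ be the mean of $Y_\nu$ given that its sample point is $y$. By the induction hypothesis,
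$$\|\phi_j-e_{s_j+\rho}\|\le2\delta_{l-1}.\tag{4.2}$$
By Mehler's formula, the Hermite coefficients of $P_{\rho h}\phi_j(x+\sqrt\tau\,\cdot)$ are those of $\phi_j(x+\sqrt{\tau'}\,\cdot)$ multiplied by $(\tau/\tau')^{|\alpha|/2}$. Moreover
$$\frac\tau{\tau'}\le1-\frac\rho\ell\le1-\frac1{6nK}.$$
There are at most $(d+1)^k$ estimated coefficients. Each is unbiased, with variance at most $4B_0^2/N$. Hence
$$\mathbb E\,P_\tau\big(|q_j-P_{\rho h}\phi_j|^2\big)(x)\le4B_0^2\big(e^{-k/(6nK)}+(d+1)^{-k}\big).$$
Put $\eta_j=|q_j-P_{\rho h}\phi_j|\wedge4B_0$. Lemma 3.7 and Jensen's inequality give
$$\mathbb E\,\mathcal E^{s_j-i}\eta_j(x)\le Ch^{-1}B_0\,e^{-ck/n}\le3^{-n}\delta_0.\tag{4.3}$$
The last inequality holds for large $C_2$, because $h^{-1}\le e^n$.

**3. Tracking.** Define $\zeta_0=0$ and $\zeta_j=3\mathcal E^{K\rho}\zeta_{j-1}+\eta_j$. We claim that everywhere
$$|e_{s_j}|\le\epsilon_j+\zeta_j.\tag{4.4}$$
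For $j=0$ this holds because $\tilde u_{s_0}=0$ and $\|u_{s_0}\|\le B_l$.

Assume (4.4) for $j-1$, and write $\psi=P_{\rho h}e_{s_j+\rho}$. The second inequality of Lemma 4.3 gives
$$|\psi-[\psi]_{\epsilon_{j-1}}|\le\mathcal E^{K\rho}\zeta_{j-1}.$$
Truncation is $1$-Lipschitz and $\epsilon_{j-1}\le2B_0$. With (4.2), we get
$$|[q_j]_{\epsilon_{j-1}}-\psi|\le2\delta_{l-1}+\eta_j+\mathcal E^{K\rho}\zeta_{j-1}.$$
By the first inequality of Lemma 4.3, before the correction is added, the difference of the two solutions at index $s_j$ is within $\epsilon_{j-1}/2+2\mathcal E^{K\rho}\zeta_{j-1}$ of $\psi$. The correction subtracts $[q_j]_{\epsilon_{j-1}}$ from this difference. Since $\epsilon_j=\epsilon_{j-1}/2+2\delta_{l-1}$, (4.4) follows.

**4. Total error.** The two problems have the same forcing before $s_n$. By (2.4), (4.4) and sublinearity of $\mathcal E$,
$$|e_i(x)|\le\epsilon_n+\sum_{j=1}^n3^{n-j}\,\mathcal E^{s_j-i}\eta_j(x).$$
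By (4.3), the mean of the right side is at most $4\delta_{l-1}+2\delta_0$. The last recursive call adds at most $\delta_{l-1}$. The total is at most $7\delta_{l-1}=\delta_l$, which proves (4.1).

**5. Cost.** Each call makes at most $2nN+1$ recursive calls, and the recursion has depth $D$. A nested simulation visits at most $(2mN_0)^{3nK}$ points. Every forcing term consists of $g$ or $0$, plus at most $nD$ truncated polynomials with at most $(d+1)^k$ terms each. Since $n,D\le CL$ and $k\le CL^2$, the total number of operations is at most $(2dm)^{CL^3}$. ∎

## 5. The role of the Hilbert–Schmidt bound

The bound on $|a-\mathbf I|$ cannot be replaced by uniform ellipticity, even for convex equations with constant coefficients.

**Proposition 5.1.** *Let $n$ be large and $d=2n^4$. There is a Bellman operator with $2n$ constant matrices $\mathbf I\le a\le2\mathbf I$ with the following property. Suppose an algorithm computes $v(0,0)$ with error less than $1/8$, with probability at least $2/3$, whenever $\|g\|+\mathrm{Lip}(g)\le1$. Then it needs at least $2^n/3$ evaluations of $g$.*

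**Proof.** Split the coordinates into $2n$ blocks $x^{j,\pm}$ of size $n^3$. Let $\Pi^{j,\pm}$ be the corresponding projections, and take
$$H(M)=\tfrac12\max_{j,\pm}(\mathbf I+\Pi^{j,\pm})\cdot M.$$
For $\omega\in\{-1,1\}^n$ put
$$g_\omega(x)=\tfrac13\Big(1\wedge\min_j\omega_j\big(|x^{j,+}|-|x^{j,-}|\big)\Big)^+.$$
These functions satisfy the norm constraint, and their positivity sets are disjoint.

Use the control $(j,\omega_j)$ during a time $1/n$ for each $j$. At time $1$, each quantity in the minimum has mean at least $\sqrt n/4$. It is also a $2$-Lipschitz function of a standard Gaussian vector. Concentration and a union bound give $v(0,0)\ge3/10$ for large $n$. For $g=0$ we have $v=0$.

Let $\omega$ be uniformly distributed. If the algorithm makes $Q$ queries, its runs on $0$ and on $g_\omega$ coincide except with probability at most $Q2^{-n}$. The accuracy requirement forces this probability to be at least $1/3$. ∎

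**Remark 5.2.** Theorem 4.2 is quasi-polynomial, and we do not prove that a polynomial bound is possible or impossible. We do not treat dependence of $F$ on $v$ itself, or state-dependent diffusions at unbounded Hilbert–Schmidt distance from a constant matrix. The constants produced by Section 3.2 are very large, so we make no claim about practical performance.
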